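\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\HJ}{\mathcal H_J^{(c)}}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title[Sharp Strichartz estimates for higher-order equations]{Sharp Strichartz estimates for higher-order Schr\"odinger equations, uniformly in the order of expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations obtained by keeping $J$ terms in the Taylor series of the pseudo-relativistic Schr\"odinger operator. For every $J$ and every dimension, we determine all homogeneous global Strichartz estimates that hold uniformly in the speed of light, and we show that their constants do not depend on $J$. For even $J$ and $d\ge2$, the range is governed by the Stein--Tomas exponent of the sphere, and the previously known loss of derivatives is divided by $d+1$. For odd $J$, the constant in the retarded double-endpoint estimate has the exact order $\log J$. We also prove an affine-invariant estimate for general radial symbols, and small data scattering for every $J$.
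\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We normalize the mass and the Planck constant to one, and write $c\ge1$ for the speed of light. Truncating the Taylor series of $\sqrt{c^4-c^2\Delta}-c^2$ leads to the equation
\begin{equation}\tag{hLS}\label{hLS}
i\partial_t\psi=\HJ\psi,\qquad \HJ=c^2\omega_J(|D|/c),\qquad \omega_J(\rho)=\sum_{j=1}^J\binom{1/2}{j}\rho^{2j},
\end{equation}
on $\R\times\R^d$. Carles and Moulay \cite{CM} proposed it as a local substitute for the pseudo-relativistic equation. Local-in-time Strichartz estimates were obtained by Carles, Lucha and Moulay \cite{CLM}.

Hong, Kwak and Yang \cite{HKY} proved global estimates
\begin{equation}\label{Str}
\|e^{-it\HJ}f\|_{L^q_t(\R;L^r_x)}\le A\|f\|_{\dot H^s}
\end{equation}
with $A$ independent of $c$. For odd $J$ they recovered the classical estimates with $s=0$, with a constant that depends on $J$ when $d\ge2$. For even $J$ they observed that $\omega_J'$ vanishes at a radius $\rho_1\in(1,2)$ and that $\omega_J''$ vanishes at a radius $\rho_2\in(\frac12,1)$. In this case they proved \eqref{Str} for $r<\infty$ and
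\begin{equation}\label{old}
\tfrac3q+\tfrac1r=\tfrac12,\quad s=\tfrac1q\quad(d=1),\qquad\qquad
\tfrac2q+\tfrac1r=\tfrac12,\quad s=\tfrac{2(d-1)}q\quad(d\ge2),
\end{equation}
and left the optimality open. We know of no later improvement. This paper finds the exact range of \eqref{Str} and the dependence of the constants on $J$.

\subsection{Strichartz estimates}
Put
\[
\alpha=\alpha(r)=\tfrac12-\tfrac1r,\qquad s(q,r)=d\alpha-\tfrac2q,\qquad r_*=\tfrac{2(d+1)}{d-1}\quad(r_*=\infty\text{ if }d=1).
\]
We call $(q,r)$ \emph{admissible} if $2\le q,r\le\infty$, $s(q,r)\ge0$ and $(q,r)\ne(2,\infty),(\infty,\infty)$. We call it \emph{sharp} if in addition $s(q,r)=0$. The sharp pairs are the odd-admissible pairs of \cite{HKY}.

\begin{theorem}[Odd case]\label{thm:odd}
Let $J$ be odd.
\begin{enumerate}
\item Let $1\le q,r\le\infty$ and $s\in\R$. Then \eqref{Str} holds with $A$ independent of $c\ge1$ if and only if $(q,r)$ is admissible and $s=s(q,r)$. In that case $A$ can be chosen to depend only on $d,q,r$.
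\item For sharp pairs $(q,r)$ and $(\tilde q,\tilde r)$, let $B$ be the best constant in
\begin{equation}\label{inh}
\Big\|\int_0^te^{-i(t-t')\HJ}F(t')\,dt'\Big\|_{L^q_tL^r_x}\le B\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\end{equation}
If $(q,\tilde q)\ne(2,2)$, then $B$ is bounded independently of $c$ and $J$. If $q=\tilde q=2$, so that $d\ge3$, then $B\sim\log(J+1)$, with constants depending only on $d$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The series for $\omega_J$ diverges when $\rho>1$, and the derivatives of $\omega_J$ grow like powers of $J$ near $\rho=1$. So the usual stationary phase bounds are not uniform in $J$.
\item For large $J$ the layer near $\rho=1$ acts as a frequency cutoff of width $1/J$. This is the source of the logarithm.
\end{enumerate}
\end{remark}

We call an admissible pair \emph{strongly admissible} if
\begin{equation}\label{strong}
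q\ge4,\qquad \frac1q\le\frac{d+1}4\,\alpha,\qquad\frac1q\le\frac{3d-1}6\,\alpha .
\end{equation}

\begin{theorem}[Even case]\label{thm:even}
Let $J$ be even, $1\le q,r\le\infty$ and $s\in\R$. Then \eqref{Str} holds with $A$ independent of $c\ge1$ if and only if $(q,r)$ is strongly admissible and $s=s(q,r)$. In that case $A$ can be chosen to depend only on $d,q,r$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d\ge2$, \eqref{strong} reads $q\ge4$ and $\frac4q+\frac{d+1}r\le\frac{d+1}2$. The corner $(4,r_*)$ is included. For given $q$, the least value of $s$ is $\frac{2(d-1)}{(d+1)q}$, which is $d+1$ times smaller than in \eqref{old}. For example, when $d=3$, data in $\dot H^{1/4}$ give solutions in $L^4_{t,x}$.
\item For $d=1$, \eqref{strong} reads $\frac3q+\frac1r\le\frac12$. So the line in \eqref{old} is optimal, and its endpoint $(6,\infty)$ also holds.
\item The gain does not come from better $L^1\to L^\infty$ decay. Frequencies near $\rho_1$ contribute a term of size $|t|^{-1/2}$ to the kernel at $x=0$. We use instead that this slowly decaying part is a superposition of spherical waves, to which the Stein--Tomas theorem applies. That theorem was used for a related stationary problem by Lenzmann and Weth \cite{LW}.
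\item By the Christ--Kiselev lemma, \eqref{inh} holds for even $J$ and any two strongly admissible pairs, uniformly in $c$ and $J$, with $|D|^{s(q,r)+s(\tilde q,\tilde r)}F$ on the right.
\end{enumerate}
\end{remark}

Both theorems rest on a weighted estimate. It shows how much must be given up on the two degenerate spheres to recover the other admissible pairs. Let
\[
\kappa=\tfrac12\min\{1,(d+1)\alpha\},\qquad\gamma_1=\big(\tfrac2q-\kappa\big)_+,\qquad\gamma_2=\big(\tfrac3q-\tfrac{3d-1}2\alpha\big)_+ .
\]
Then \eqref{strong} says exactly that $\gamma_1=\gamma_2=0$. Put $Y(\rho)=1+J^{-1/2}\rho^{2J-2}$ and
\[
W=Y^{1/q}\quad(J\text{ odd}),\qquad W=Y^{1/q}\prod_{i=1}^2\min\{1,J|\rho-\rho_i|\}^{\gamma_i}\quad(J\text{ even}).
\]

\begin{theorem}[Weighted estimates]\label{thm:weight}
Let $(q,r)$ be admissible with $r<\infty$. For all $J\ge1$ and $c\ge1$,
\[
\|W(|D|/c)\,e^{-it\HJ}f\|_{L^q_tL^r_x}\le A(d,q,r)\|f\|_{\dot H^{s(q,r)}}.
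\]
Even for fixed $J$ and $c$, neither $\gamma_i$ can be replaced by a smaller nonnegative number, and the order of growth $(2J-2)/q$ of $W$ cannot be increased.
\end{theorem}

The method is not tied to $\omega_J$.

\begin{theorem}[General radial symbols]\label{thm:aff}
Let $\omega\in C^2(0,\infty)$ be real, and let $\Omega(\xi)=\omega(|\xi|)$. Suppose that $(0,\infty)$ is a union of $N$ intervals on each of which $\omega''$ is monotone. For every sharp pair with $r<r_*$,
\begin{equation}\label{aff}
\big\||\det\nabla^2\Omega|^{\frac1{dq}}(D)\,e^{-it\Omega(D)}f\big\|_{L^q_tL^r_x}\le A(d,r)\,N\,\|f\|_{L^2}.
\end{equation}
Every continuous weight for which such an estimate holds is bounded by a multiple of $|\det\nabla^2\Omega|^{1/(dq)}$. The statement is false for sharp pairs with $r\ge r_*$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem applies to every $\omega_J$ with $N=2$. We do not decide whether \eqref{aff} holds at $r=r_*$ for the particular family $\omega_J$ with a constant independent of $J$.
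\item The case $q=r=\frac{2(d+2)}d$ is the Stein--Tomas inequality with affine surface measure for hypersurfaces of revolution. For $d=1$, estimates of this type are due to Sj\"olin \cite{Sj} and to Kenig, Ponce and Vega \cite{KPV}. For $d=2$ they were proved under other conditions on $\omega$ in \cite{AS,CKZ,Sh}; see \cite{Ob,Li} for non-radial surfaces. In all dimensions, Stovall \cite{Sto} treated even polynomials with nonnegative coefficients. Her result goes beyond $L^2$ data, but its constants depend on the degree.
\end{enumerate}
\end{remark}

\subsection{Application to a nonlinear problem}
Small data scattering was proved in \cite{HKY} for odd $J$. The estimates with $r=\infty$ give a scale-critical result for all $J$.

\begin{theorem}[Small data scattering]\label{thm:scat}
Let $\nu$ be an odd integer, with $\nu\ge5$ if $d\ge2$ and $\nu\ge7$ if $d=1$. Let $s=\frac d2-\frac2{\nu-1}$. There is $\epsilon=\epsilon(d,\nu)>0$ with the following property. For all $J\ge1$, $c\ge1$ and $\|\psi_0\|_{\dot H^s}\le\epsilon$, the equation
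\[
i\partial_t\psi=\HJ\psi\pm|\psi|^{\nu-1}\psi,\qquad\psi(0)=\psi_0,
\]
has a solution in $C_b(\R;\dot H^s)\cap L^{\nu-1}_tL^\infty_x$, unique in a small ball of this space. Moreover, $e^{it\HJ}\psi(t)$ converges in $\dot H^s$ as $t\to\pm\infty$.
\end{theorem}

\subsection{Organization}
Section 2 collects the tools and describes $\omega_J$. Section 3 contains the key estimates, for a radial symbol on a single shell. Sections 4 and 5 treat odd and even $J$, and together prove Theorem \ref{thm:weight}. Theorems \ref{thm:aff} and \ref{thm:scat} are proved in Sections 6 and 7.

\section{Preliminaries}

\subsection{Notations}
Implicit constants depend only on $d$ and on the exponents, unless stated otherwise. For a kernel or an operator $K$, we write $\|K\|_{p'\to p}$ for its norm from $L^{p'}$ to $L^p$.

Given a real function $\omega$, let $U(t)=e^{-it\omega(|D|)}$. Let $\cS(m)=\cS_\omega(m)$ be the norm of $f\mapsto U(t)m(|D|)f$ from $L^2$ to $L^q_tL^r_x$. It is subadditive in $m$ and increasing in $|m|$. If $\tilde\omega(\rho)=\omega(R\rho)/(\lambda R^2)$, then a change of variables gives
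\begin{equation}\label{scale}
\cS_\omega(m)=\lambda^{-1/q}R^{s(q,r)}\,\cS_{\tilde\omega}(m(R\,\cdot)).
\end{equation}
Taking $\lambda=1$ and $R=c$ shows that the estimates to be proved do not depend on $c$. So we take $c=1$ when proving them.

\subsection{Standard estimates}
We use the following results. For (A) and (B) see \cite{St,To}.
\begin{itemize}
\item[(A)] \emph{Van der Corput.} If $k\ge2$ and $|\Phi^{(k)}|\ge\lambda$ on an interval $I$, then $|\int_Ie^{i\Phi}|\ls\lambda^{-1/k}$.
\item[(B)] \emph{Stein--Tomas.} Let $E_g(x)=\int_{S^{d-1}}e^{ix\cdot\theta}g(\theta)\,d\theta$. Then $\|E_g\|_{p'\to p}\ls\|g\|_\infty$ for $p\ge r_*$. Also $E_1(x)=\sum_\pm e^{\pm i|x|}b_\pm(|x|)$, with $|b_\pm^{(k)}(z)|\ls z^{-\frac{d-1}2-k}$ for $z\gs1$.
\item[(C)] \emph{The $TT^*$ argument.} If $2<q\le\infty$ and $\|V(t)V(t')^*\|_{r'\to r}\le M^2|t-t'|^{-2/q}$, then $\|V(t)f\|_{L^q_tL^r_x}\ls M\|f\|_2$.
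\item[(D)] \emph{Keel--Tao} \cite[Theorem 10.1]{KT}. Let $\sigma>0$ and $2<p<\infty$. Suppose that $\|V(t)\|_{2\to2}\ls1$ and $\|V(t)V(t')^*\|_{p'\to p}\ls(M|t-t'|^{-\sigma})^{2\alpha(p)}$. Then $\|V(t)f\|_{L^q_tL^r_x}\ls M^{\alpha(r)}\|f\|_2$ whenever $2\le r<p$ and $\frac1q=\sigma\alpha(r)\le\frac12$. The power of $M$ comes from rescaling time.
\item[(E)] \emph{Summation at the endpoint} \cite[\S5]{KT}. Let $d\ge3$ and $r=\frac{2d}{d-2}$. Suppose that bilinear forms $T_j$ satisfy
\begin{equation}\label{Tj}
|T_j(F,G)|\ls2^{j(1-\frac d2\alpha(p_1)-\frac d2\alpha(p_2))}\|F\|_{L^2_tL^{p_1'}_x}\|G\|_{L^2_tL^{p_2'}_x}
\end{equation}
for all $(p_1,p_2)$ near $(r,r)$. Then $\sum_j|T_j(F,G)|\ls\|F\|_{L^2_tL^{r'}_x}\|G\|_{L^2_tL^{r'}_x}$.
\item[(F)] \emph{Christ--Kiselev} \cite{CK}. If an integral operator in time is bounded from $L^{\tilde q'}_t$ to $L^q_t$, with values in Banach spaces, and $\tilde q'<q$, then so is its truncation to $t'<t$, with comparable norm.
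\end{itemize}

We also need three ways to sum dyadic pieces. The third is a familiar device from the proofs of refined Strichartz inequalities; see \cite{KV}.

\begin{lemma}\label{lem:sum}
Let $2\le q,r\le\infty$, with $q,r<\infty$ in \textup{(1)} and \textup{(2)}.
\begin{enumerate}
\item $\cS(m)\ls\sup_k\cS(m\one_{\{2^k\le\rho<2^{k+1}\}})$.
\item If $m=0$ a.e.\ on $\{\omega=\tau\}$, then $\cS(m)\ls\sup_k\cS(m\one_{\{2^k\le|\omega-\tau|<2^{k+1}\}})$.
\item Let $(\frac1q,\frac1r)$ be the midpoint of $(\frac1{q_\pm},\frac1{r_\pm})$, and let $\epsilon>0$. If $\|v_k\|_{L^{q_\pm}_tL^{r_\pm}_x}\le2^{\pm\epsilon k}c_k$, then $\|\sum_kv_k\|_{L^q_tL^r_x}\ls_\epsilon\|(c_k)\|_{\ell^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Littlewood--Paley inequality in $x$, Minkowski's inequality and orthogonality in $L^2$.

For (2), apply the same argument in the variable $t$ to $v=e^{it\tau}U(t)m(|D|)f$. The Littlewood--Paley inequality in $t$ holds in $L^q_tL^r_x$: for $q=r$ by Fubini's theorem, and then for all $1<q<\infty$ by vector-valued Calder\'on--Zygmund theory \cite{BCP}. A smooth projection $\phi(2^{-k}D_t)$ acts on $v$ as the spatial multiplier $\phi(2^{-k}(\tau-\omega(|D|)))$. This gives (2).

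For (3), H\"older's inequality gives
\[
\Big\|\sum_kv_k\Big\|^2_{L^q_tL^r_x}\le2\sum_{k\le l}\|v_kv_l\|_{L^{q/2}_tL^{r/2}_x}\le2\sum_{k\le l}2^{-\epsilon(l-k)}c_kc_l.\qedhere
\]
\end{proof}

Our lower bounds use Knapp's example. Suppose that on a rectangular box $Q$ the function $\omega(|\xi|)$ differs from an affine function by $O(1/T)$. Take $\hat f=\one_Q/m$. For $|t|\ll T$ we have $|U(t)m(|D|)f|\gs|Q|$ on a box of measure $\sim|Q|^{-1}$. Hence
\begin{equation}\label{knapp}
\cS(m)\gs T^{1/q}|Q|^\alpha\inf_{\xi\in Q}|m(|\xi|)|.
\end{equation}

\subsection{The symbol}
For odd $J$, set $\rho_1=J^{1/(4J-2)}\in[1,2)$. For even $J$, $\rho_1$ is the zero of $\omega_J'$. In both cases let $X(\rho)=(\rho/\rho_1)^{2J-1}$. The next lemma is a version of \cite[Proposition 3.1 and Lemma 4.1]{HKY} that is uniform in $J$.

\begin{lemma}\label{lem:symbol}
The function $\omega=\omega_J$ has the following properties.
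\begin{enumerate}
\item $\omega'/\rho\sim1$ on $(0,1]$ and $\omega''\sim1$ on $(0,\frac12]$. Also $\omega'''$ changes sign at most once on $(0,\infty)$.
\item If $J$ is odd, then $\omega'/\rho\sim Y$, $Y\ls\omega''\ls JY$ and $\rho|\omega'''|\ls J^2Y$ on $(0,\infty)$.
\item If $J$ is even, then $\omega'$ and $\omega''$ each have exactly one positive zero, $\rho_1\in(1,2)$ and $\rho_2\in(\frac12,1)$ respectively. Moreover $\omega'''\le-3\rho(1+\rho^2)^{-5/2}$, and $|\omega''|\gs\min\{1,J|\rho-\rho_2|\}$ on $[\frac12,1]$.
\item On $[1,\infty)$ we have $X\sim J^{-1/2}\rho^{2J-1}$, $|\omega''|\sim JX/\rho\gs1$ and $|\omega'|\sim|X-(-1)^J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_{b,n}(y)=\sum_{j<n}\binom{-b}jy^j$ and $y=\rho^2$. Then
\[
\omega'/\rho=P_{1/2,J},\qquad\omega''=P_{3/2,J},\qquad\omega'''=-3\rho P_{5/2,J-1}.
\]
For $n\ge1$ we have $(1+y)P_{b,n}'+bP_{b,n}=-n\binom{-b}ny^{n-1}$. Solving this equation gives
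\begin{equation}\label{PQ}
P_{b,n}=\frac{1-(-1)^nQ_{b,n}}{(1+y)^b},\qquad Q_{b,n}=n\Big|\binom{-b}n\Big|\int_0^yz^{n-1}(1+z)^{b-1}dz.
\end{equation}
The function $Q_{b,n}$ is increasing. For $b\in\{\frac12,\frac32,\frac52\}$ it satisfies
\[
Q_{b,n}\sim n^{b-1}y^n(1+y)^{b-1},
\]
because $|\binom{-b}n|\sim n^{b-1}$ and $\frac zy\le\frac{1+z}{1+y}\le1$ in the integral.

These formulas give (2) and the statements on $\omega'''$; note that $Y\sim J^{-1/2}\rho^{2J-2}$ for $\rho\ge2$. The other bounds in (1) are the alternating series bounds $1-\frac y2\le P_{1/2,J}\le1$ for $y\le1$ and $1-\frac{3y}2\le P_{3/2,J}\le1$ for $y\le\frac14$.

Let $J$ be even. Grouping consecutive terms,
\[
P_{b,J}=\sum_{j<J/2}\binom{-b}{2j}y^{2j}\Big(1-\frac{2j+b}{2j+1}\,y\Big).
\]
Hence $\omega'(2)<0$, and $\omega''\le-\frac12$ on $[1,\infty)$. With (1), this locates the zeros. They are unique by \eqref{PQ}, which also gives $\rho_1^{2J}\sim J^{1/2}$ and $\rho_2^{2J}\sim J^{-1/2}$. If $\rho\in[\frac12,1]$ and $|\rho-\rho_2|\le1/J$, it follows that $-\omega'''\gs J^{3/2}\rho^{2J}\sim J$. Since $\omega''$ is decreasing, (3) follows.

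Finally let $\rho\ge1$. We claim that $|\omega''|\sim(1+y)^{-3/2}Q_{3/2,J}\sim J^{1/2}\rho^{2J-2}$. For odd $J$ this follows from \eqref{PQ}. For even $J$ it follows from \eqref{PQ} and $\omega''\le-\frac12$. Thus $|\omega''|\sim dX/d\rho$. Integrating from $1$ for odd $J$, and from $\rho_1$ for even $J$, gives (4).
\end{proof}

\section{Estimates on a shell}

We call $(I,\omega)$ a \emph{unit shell} if $I\subset[\Lambda^{-1},\Lambda]$ is a closed interval, $\omega'$ is absolutely continuous on $I$, and
\[
\Lambda^{-1}\le|\omega'|\le\Lambda,\qquad\int_I|\omega''|\le\Lambda.
\]
In this section constants may depend on $\Lambda$, which will always be an absolute constant in the applications. Define
\[
\Gamma(t)=\sup_{z\in\R}\ \sup_{I'\subset I}\Big|\int_{I'}e^{i(z\rho-t\omega(\rho))}d\rho\Big|,
\]
where $I'$ ranges over intervals.

\subsection{Dispersive estimates}
Let $a$ be a function on $I$ whose supremum and total variation are $O(1)$. The kernel of $U(t)(a\one_I)(|D|)$ is
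\begin{equation}\label{kernel}
K_t(x)=(2\pi)^{-d}\int_Ie^{-it\omega(\rho)}a(\rho)E_1(\rho x)\rho^{d-1}d\rho.
\end{equation}
Clearly $\|K_t\|_{p'\to p}\ls1$ for $2\le p\le\infty$.

We decompose $K_t$ in space, as in Tomas's argument \cite{To}. Fix $\chi\in C_c^\infty$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$, and put $\chi_R=\chi(\cdot/R)$. For $R_0\ge1$ and $|t|\ge2\Lambda R_0$, write
\begin{equation}\label{dec}
K_t=K_t\chi_{R_0}+\sum_RK_{t,R}+K_t^{\rm far},\qquad K_{t,R}=K_t\,(\chi_R-\chi_{R/2}).
\end{equation}
The sum runs over $R=2^jR_0\le|t|/(2\Lambda)$ with $j\ge1$. The remainder $K_t^{\rm far}$ is supported where $|x|\gs|t|$.

We will use the following fact. Multiplying a kernel by $\eta(x/R)$, with $\eta\in C_c^\infty$, multiplies its $L^{p'}\to L^p$ norm by at most $C\|\hat\eta\|_1$. Indeed, modulating a kernel does not change that norm.

\begin{lemma}\label{lem:disp}
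Let $2\le p\le\infty$ and $\alpha=\alpha(p)$. Then
\begin{align}
\|K_t^{\rm far}\|_{p'\to p}&\ls\big(|t|^{-\frac{d-1}2}\Gamma(t)\big)^{2\alpha},\label{far}\\
\|K_{t,R}\|_{p'\to p}&\ls|t|^{-1}R^{1-(d+1)\alpha},\qquad\|K_t\chi_1\|_{p'\to p}\ls|t|^{-1}.\label{near}
\end{align}
Suppose in addition that $a=\psi(\omega)|\omega'|$, where $\psi\in C^2(\R)$ is supported in $\omega(I)$. Then for $|t|\ge2\Lambda$,
\begin{equation}\label{smooth}
\|K_t\|_{p'\to p}\ls\big(|t|^{-\frac{d-1}2}\Gamma(t)\big)^{2\alpha}+(1+\|\psi\|_{C^2})\log|t|\,\big(|t|^{2\alpha-2}+|t|^{-(d+1)\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\ge1$, insert the expansion of $E_1$ from (B) into \eqref{kernel}. The resulting amplitudes have supremum and variation $O(|x|^{-(d-1)/2})$. For $|x|\le1$, treat $E_1(\rho x)$ as part of the amplitude. In both cases
\[
|K_t(x)|\ls\langle x\rangle^{-\frac{d-1}2}\Gamma(t).
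\]
Interpolating with $\|K_t^{\rm far}\|_{2\to2}\ls1$ gives \eqref{far}.

If $|z|\le|t|/(2\Lambda)$, then $(z-t\omega')^{-1}$ has supremum and variation $O(|t|^{-1})$. An integration by parts therefore gives
\begin{equation}\label{point}
|K_t(x)|\ls\langle x\rangle^{-\frac{d-1}2}|t|^{-1}\qquad\text{for }|x|\le|t|/(2\Lambda).
\end{equation}

Now let $\eta\in C_c^\infty$ and $R\ge1$. The Fourier transform of $K_t\,\eta(\cdot/R)$ at $\xi$ is a constant multiple of
\[
\int_Ie^{-it\omega}a\,\Phi\,d\rho,\qquad\Phi(\rho)=\rho^{d-1}\int_{S^{d-1}}R^d\hat\eta(R(\xi-\rho\theta))\,d\theta.
\]
Since $\hat\eta$ is a Schwartz function, $|\Phi^{(k)}(\rho)|\ls R^{k+1}\langle R(|\xi|-\rho)\rangle^{-2}$. Thus $\|\Phi^{(k)}\|_\infty\ls R^{k+1}$ and $\|\Phi^{(k)}\|_1\ls R^k$. One integration by parts gives $\|K_t\eta(\cdot/R)\|_{2\to2}\ls R/|t|$. Interpolating with \eqref{point} gives \eqref{near}.

If $a=\psi(\omega)|\omega'|$, the last integral equals $\int e^{-it\tau}\psi(\tau)\Phi(\rho(\tau))\,d\tau$, where $\rho(\tau)$ is the inverse of $\omega$. We have $\|\rho'\|_\infty+\|\rho''\|_1\ls1$, and hence $\|(\psi\cdot\Phi\circ\rho)''\|_1\ls\|\psi\|_{C^2}R^2$. Two integrations by parts give
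\[
\|K_t\eta(\cdot/R)\|_{2\to2}\ls\|\psi\|_{C^2}(R/|t|)^2.
\]
Interpolating with \eqref{point}, we get
\[
\|K_{t,R}\|_{p'\to p}\ls(1+\|\psi\|_{C^2})|t|^{2\alpha-2}R^{2-(d+3)\alpha}.
\]
The same bound with $R=1$ holds for $K_t\chi_1$. Summing \eqref{dec} with $R_0=1$ proves \eqref{smooth}.
\end{proof}

\subsection{Strichartz estimates on a shell}
The first proposition includes the endpoint $q=2$ and assumes no pointwise upper bound on $\omega''$.

\begin{proposition}\label{prop:unit}
Let $(I,\omega)$ be a unit shell with $\Gamma(t)\ls M|t|^{-\beta}$, where $M\ge1$ and $0<\beta\le\frac12$. Let $\sigma=\frac{d-1}2+\beta$. If $q\ge2$, $r<\infty$ and $\frac1q\le\sigma\alpha(r)$, then $\cS(\one_I)\ls M^{\alpha(r)}$.
\end{proposition}

\begin{proof}
By Bernstein's inequality we may assume that $\frac1q=\sigma\alpha(r)$. Enlarge $I$ by $1/(2\Lambda)$ on each side. Extend $\omega$ as a $C^1$ function with $\omega''=1$ on the added intervals. The result is a unit shell $(\tilde I,\omega)$ with constant $2\Lambda$. By (A), the added intervals contribute $O(\min\{1,|t|^{-1/2}\})$ to $\Gamma$, so the hypothesis on $\Gamma$ persists.

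Choose $\psi\ge0$ supported in $\omega(\tilde I)$, with $\psi=1$ on $\omega(I)$ and $\|\psi\|_{C^2}\ls1$. Put $a=\psi(\omega)|\omega'|$ on $\tilde I$.

We have $\alpha(r)<1/(\sigma+1)$. For $\sigma\le1$ this follows from $\alpha(r)<\frac12$, and for $\sigma>1$ it follows from $\alpha(r)\le1/(2\sigma)$. Fix $p\in(r,\infty)$ with $\alpha=\alpha(p)<1/(\sigma+1)$. Both $2-2\alpha$ and $(d+1)\alpha$ then exceed $2\sigma\alpha$. So \eqref{smooth}, together with the trivial bound for $|t|\ls1$, gives
\[
\|K_t\|_{p'\to p}\ls(M|t|^{-\sigma})^{2\alpha}.
\]
Applying (D) to $V(t)=U(t)(a^{1/2}\one_{\tilde I})(|D|)$ yields $\cS(a^{1/2}\one_{\tilde I})\ls M^{\alpha(r)}$. Since $a\gs1$ on $I$, the proof is complete.
\end{proof}

The second proposition gives a gain when the radial curvature is large.

\begin{proposition}\label{prop:thin}
Let $(I,\omega)$ be a unit shell with $\omega\in C^2(I)$ and $|\omega''|\gs\mu\ge1$. If $(q,r)$ is admissible and $r<\infty$, then $\cS(\one_I)\ls\mu^{\frac1q-\kappa}$.
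\end{proposition}

\begin{proof}
We have $|I|\ls1/\mu$, and $\Gamma(t)\ls(\mu|t|)^{-1/2}$ by (A). If $q=2$, then $\kappa=\frac12$ and Proposition \ref{prop:unit} applies. So let $q>2$, and take $a=1$.

We claim that for $p\ge r_*$,
\begin{equation}\label{thin}
\|K_t\|_{p'\to p}\ls\mu^{-1}\langle t/\mu\rangle^{-\vartheta}\qquad\text{whenever }0\le\vartheta<1\text{ and }\vartheta\le d\alpha(p).
\end{equation}
By \eqref{kernel} and (B), $\|K_t\|_{p'\to p}\ls|I|\ls1/\mu$. This proves \eqref{thin} for $|t|\le2\Lambda\mu$.

For larger $|t|$, use \eqref{dec} with $R_0=\mu$. The first term is a multiple of $\int_Ie^{-it\omega}G_\rho\,d\rho$, where $G_\rho(x)=\rho^{d-1}E_1(\rho x)\chi(x/\mu)$. Note that
\[
\chi(x/\mu)\,\partial_\rho E_1(\rho x)=i\mu\sum_jE_{\theta_j}(\rho x)\,\frac{x_j}\mu\,\chi(x/\mu).
\]
So (B) gives $\|G_\rho\|_{p'\to p}\ls1$ and $\|\partial_\rho G_\rho\|_{p'\to p}\ls\mu$. An integration by parts gives
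\[
\|K_t\chi_\mu\|_{p'\to p}\ls|t|^{-1}(1+\mu|I|)\ls|t|^{-1}.
\]
Since $(d+1)\alpha(p)\ge1$, \eqref{near} shows that the middle terms of \eqref{dec} contribute $O(|t|^{-1}\log(|t|/\mu))$. By \eqref{far}, the last term is
\[
O\big(\mu^{-(d+1)\alpha(p)}|t/\mu|^{-d\alpha(p)}\big)=O\big(\mu^{-1}|t/\mu|^{-d\alpha(p)}\big).
\]
This proves \eqref{thin}.

If $r\ge r_*$, take $p=r$ and $\vartheta=2/q$. If $r<r_*$, take $p=r_*$ and $\vartheta=\frac d{d+1}$, and interpolate with the $L^2$ bound. This gives $\|K_t\|_{r'\to r}\ls\mu^{-(d+1)\alpha}\langle t/\mu\rangle^{-d\alpha}$ with $\alpha=\alpha(r)$. In both cases $\|K_t\|_{r'\to r}\ls\mu^{\frac2q-2\kappa}|t|^{-2/q}$, and (C) concludes the proof.
\end{proof}

\begin{corollary}\label{cor:shell}
Let $\omega\in C^2(I)$. Suppose that $\rho\sim R$, $|\omega'|\sim\lambda R$ and $|\omega''|\gs\lambda\mu>0$ on $I$. If $(q,r)$ is admissible and $r<\infty$, then
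\[
\cS(\one_I)\ls\lambda^{-1/q}R^{s(q,r)}\times\begin{cases}\mu^{\frac1q-\kappa},&\mu\ge1,\\ \mu^{-\alpha/2},&\mu\le1.\end{cases}
\]
\end{corollary}

\begin{proof}
Since $\omega'$ is monotone, the rescaling \eqref{scale} produces a unit shell. If $\mu\ge1$, apply Proposition \ref{prop:thin}. If $\mu\le1$, apply Proposition \ref{prop:unit} with $\beta=\frac12$ and $M=\mu^{-1/2}$.
\end{proof}

\section{Strichartz estimates: Odd case}

In this section and the next, $\omega=\omega_J$ and $s=s(q,r)$. The estimate in Theorem \ref{thm:weight} states that $\cS(\rho^{-s}W)\ls1$. For $q=\infty$ it is the Sobolev inequality, so we assume $q<\infty$ when proving it.

\subsection{Low and high frequencies}
The first two lemmas hold for both parities of $J$.

\begin{lemma}\label{lem:lowhigh}
Let $(q,r)$ be admissible with $q,r<\infty$. Then $\cS(\rho^{-s}Y^{1/q}\one_E)\ls1$ for $E=(0,\frac12]$ and for $E=\{X\ge2\}$.
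\end{lemma}

\begin{proof}
For the first set, use Lemma \ref{lem:sum}(1), Lemma \ref{lem:symbol}(1), and Corollary \ref{cor:shell} with $\lambda=\mu=1$.

Let $X(\rho)\ge2$. By Lemma \ref{lem:symbol}(4),
\[
|\omega(\rho)-\omega(\rho_1)|=\int_{\rho_1}^\rho|\omega'|\sim\rho X(\rho)/J.
\]
For the lower bound, integrate only over the interval where $X\ge\frac34X(\rho)$; it has length $\gs\rho/J$.

Apply Lemma \ref{lem:sum}(2) with $\tau=\omega(\rho_1)$. On each resulting interval, $\rho X$ varies by a bounded factor. Since $\rho$ and $X$ are both increasing, each of them varies by a bounded factor. Thus on this interval $\rho\sim R$ and $X/\rho\sim\lambda$ for some constants $R,\lambda$. Then $|\omega'|\sim\lambda R$ and $|\omega''|\gs\lambda$. Also $Y\sim\lambda$, because $X/\rho\ge1/\rho_1\ge\frac12$. Corollary \ref{cor:shell} with $\mu=1$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:infty}
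Let $E\subset(0,\infty)$. Suppose that $\cS(\rho^{-s}\one_E)\ls1$ for all admissible pairs with $r<\infty$. Then the same bound holds for $r=\infty$ and $\max\{2,\frac4d\}<q<\infty$.
\end{lemma}

\begin{proof}
Let $f_k$ be the part of $f$ with $|\xi|\in E\cap[2^k,2^{k+1})$, and let $v_k=U(t)|D|^{-s(q,\infty)}f_k$. Put $\frac1{q_\pm}=\frac1q\mp\epsilon$. For small $\epsilon>0$, the pairs $(q_\pm,p)$ are admissible for some $p<\infty$. By Bernstein's inequality, $\|v_k\|_{L^{q_\pm}_tL^\infty_x}\ls2^{\pm2\epsilon k}\|f_k\|_2$. Now apply Lemma \ref{lem:sum}(3).
\end{proof}

\subsection{Homogeneous estimates}\label{sec:hom}
Let $J$ be odd. On the remaining interval $\{\rho\ge\frac12,\ X\le2\}$ we have $\rho\sim\omega'\sim Y\sim1$ and $\omega''\gs1$. So Corollary \ref{cor:shell} and Lemma \ref{lem:lowhigh} prove the estimate in Theorem \ref{thm:weight} for odd $J$.

Since $W\ge1$, we obtain \eqref{Str} for $r<\infty$. Lemma \ref{lem:infty} then gives it for $r=\infty$, except when $(d,q)=(1,4)$. In that case $\omega_J''\gs1$ on $\R$, so (A) and (C) apply directly.

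For the converse, let $J$ have either parity, and suppose that \eqref{Str} holds uniformly in $c$. Let $c\to\infty$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. By Fatou's lemma, the same estimate holds for $e^{it\Delta/2}$. This is known to force $(q,r)$ to be admissible and $s=s(q,r)$; see \cite{KT}, and see \cite{MS,GLNY} for the pair $(2,\infty)$. Theorem \ref{thm:odd}(1) is proved.

\subsection{Inhomogeneous estimates}
If $(q,\tilde q)\ne(2,2)$, then \eqref{inh} follows from Theorem \ref{thm:odd}(1), its dual, and (F). From now on $d\ge3$, $q=\tilde q=2$ and $r=\frac{2d}{d-2}$.

\smallskip
\emph{Lower bound.} We may assume that $J$ is large. Fix a Schwartz function $g$ with $0\le\hat g\le1$, $\hat g=1$ for $|\xi|\le1$, and $\hat g=0$ for $|\xi|\ge2$. Let $T=J^{1/2}$ and $F=e^{-it\omega(1)}\one_{[0,T]}(t)g$. Pair the Duhamel integral in \eqref{inh} with $F$, take imaginary parts, and divide by $T$. With $z=\omega(|\xi|)-\omega(1)$, we get
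\[
\Big|\int\varphi(z)|\hat g|^2d\xi\Big|\ls B,\qquad\varphi(z)=\int_0^T\Big(1-\frac hT\Big)\sin(hz)\,dh=\frac1z\Big(1-\frac{\sin Tz}{Tz}\Big).
\]
The function $\varphi$ has the sign of $z$ and satisfies $|\varphi|\ls\min\{T,|z|^{-1}\}$. Also $|\varphi|\ge1/(2|z|)$ for $|z|\ge2/T$.

For $\rho\le1$ we have $z\le0$, and $-z\sim1-\rho$ on $[\frac12,1]$. So the ball $|\xi|\le1$ contributes a negative term of size $\gs\log T$. The shell $1\le|\xi|\le1+2J^{-1}\log J$ contributes $O(TJ^{-1}\log J)=O(1)$. Beyond this shell $\rho^{2J}\ge J^2$, so Lemma \ref{lem:symbol}(4) gives $z\gs J^{-3/2}(\rho^{2J}-1)\gs1$. That region also contributes $O(1)$. Hence $B\gs\log J$.

\smallskip
\emph{Upper bound.} Let $\mathcal B(m)$ be the norm of $F\mapsto\int_{t'<t}U(t-t')m(|D|)F(t')\,dt'$ from $L^2_tL^{r'}_x$ to $L^2_tL^r_x$. By time reversal, $B\ls\mathcal B(1)$. Let $\phi\in C_c^\infty(\frac12,2)$ generate a dyadic partition of unity. Since $r'\le2\le r$, the Littlewood--Paley and Minkowski inequalities give
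\[
\mathcal B(1)\ls\sup_R\sum_{\lambda\ge1}\mathcal B\big(\phi(\rho/R)\phi(Y/\lambda)\big),
\]
where $R$ and $\lambda$ are dyadic.

Rescale each term as in \eqref{scale}. By Lemma \ref{lem:symbol}(2), it becomes $\lambda^{-1}\mathcal B(a)$ for a unit shell on which $1\ls\omega''\ls J$ and $|\omega'''|\ls J^2$. The smooth cutoff $a$ has variation $O(1)$, and $|a^{(k)}|\ls J^k$ for $k\le2$. Hence $a=\psi(\omega)\omega'$ with $\|\psi\|_{C^2}\ls J^2$, and $\Gamma(t)\ls|t|^{-1/2}$. It remains to show that $\mathcal B(a)\ls\log(J+1)$.

Fix $p$ with $\frac1d<\alpha(p)<\frac2{d+2}$. By \eqref{smooth} and the trivial bound, there is $C=C(d)$ such that
\begin{equation}\label{good}
\|K_t\|_{p'\to p}\ls|t|^{-d\alpha(p)}\qquad\text{if }|t|\le2\Lambda\text{ or }|t|\ge(J+1)^C.
\end{equation}
Also, \eqref{far} and \eqref{near} with $R_0=1$ give $\|K_t\|_{r'\to r}\ls|t|^{-1}$ for all $t$, because $\alpha(r)=\frac1d$. Define
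\[
T_j(F,G)=\iint_{2^j<t-t'\le2^{j+1}}\langle K_{t-t'}*F(t'),G(t)\rangle\,dt'\,dt.
\]
By Young's inequality, $|T_j(F,G)|\ls\|F\|_{L^2_tL^{r'}_x}\|G\|_{L^2_tL^{r'}_x}$ for every $j$. We use this bound for the $O(\log(J+1))$ values of $j$ not covered by \eqref{good}.

For the other $j$ we verify \eqref{Tj}, following \cite[Lemma 4.1]{KT}. It holds at $(p_1,p_2)=(p,p)$ by \eqref{good}. Next, let $(q_0,p_0)$ be a sharp pair with $2<p_0<r$. To check \eqref{Tj} at $(p_0,2)$, we may assume that $F$ and $G$ are supported in time intervals of length $2^j$. The dual of Proposition \ref{prop:unit} and H\"older's inequality give
\[
|T_j(F,G)|\ls\|F\|_{L^{q_0'}_tL^{p_0'}_x}\|G\|_{L^1_tL^2_x}\ls2^{j(1-1/q_0)}\|F\|_{L^2_tL^{p_0'}_x}\|G\|_{L^2_tL^2_x},
\]
as required. The case $(2,p_0)$ is symmetric. In the $(\frac1{p_1},\frac1{p_2})$ plane, these three points span a triangle with $(\frac1r,\frac1r)$ in its interior. So \eqref{Tj} follows by interpolation, and by (E) these $j$ contribute $O(1)$ in total. This proves Theorem \ref{thm:odd}(2).\qed

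\section{Strichartz estimates: Even case}

Let $J$ be even.

\subsection{The degenerate spheres}
Let $(q,r)$ be admissible with $q,r<\infty$. By Lemma \ref{lem:lowhigh}, it remains to bound $\cS(W\one_E)$ for
\[
E_1=\{\rho\ge1,\ \tfrac12\le X\le2\},\qquad E_2=[\tfrac12,1],\qquad E_3=\{\rho\ge1,\ X\le\tfrac12\}.
\]
On these sets $\rho\sim Y\sim1$. On $E_3$ we have $|\omega'|\sim1$ and $|\omega''|\gs1$, so Corollary \ref{cor:shell} applies directly.

\smallskip
\emph{The outer sphere.} On $E_1$, Lemma \ref{lem:symbol}(4) gives
\[
|\omega''|\sim J,\qquad|\omega'|\sim J|\rho-\rho_1|\ls1,\qquad|\omega-\omega(\rho_1)|\sim J|\rho-\rho_1|^2.
\]
By Lemma \ref{lem:sum}(2) with $\tau=\omega(\rho_1)$, it suffices to consider an interval $I\subset E_1$ on which $J|\rho-\rho_1|\sim\delta$, for some $\delta\le1$. Apply Corollary \ref{cor:shell} with $\lambda=\delta$ and $\mu=J/\delta$. Since $\frac1q\le\kappa$,
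\[
\cS(\one_I)\ls\delta^{-1/q}(J/\delta)^{\frac1q-\kappa}\le\delta^{\kappa-\frac2q}\le\delta^{-\gamma_1}.
\]
As $W\ls\delta^{\gamma_1}$ on $I$, we get $\cS(W\one_I)\ls1$.

\smallskip
\emph{The inner sphere.} On $E_2$ we have $\omega'\sim1$, and $\omega''$ changes sign once. So $(E_2,\omega)$ is a unit shell, and $|\omega-\omega(\rho_2)|\sim|\rho-\rho_2|$. By Lemma \ref{lem:sum}(2) with $\tau=\omega(\rho_2)$, it suffices to consider an interval $I\subset E_2$ on which $|\rho-\rho_2|\sim\epsilon$, for some $\epsilon\le1$.

Put $\delta=\min\{1,J\epsilon\}$. Then $|I|\ls\delta$, and $|\omega''|\gs\delta$ on $I$ by Lemma \ref{lem:symbol}(3). By (A),
\[
\Gamma(t)\ls\min\{\delta,(\delta|t|)^{-1/2}\}\le\delta^{1-3\beta}|t|^{-\beta}\qquad\text{for }\tfrac13\le\beta\le\tfrac12.
\]
If $\gamma_2=0$, take $\beta=\frac13$. Otherwise define $\beta\in(\frac13,\frac12]$ by $\frac1q=(\frac{d-1}2+\beta)\alpha$. In both cases Proposition \ref{prop:unit} gives
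\[
\cS(\one_I)\ls\delta^{(1-3\beta)\alpha}=\delta^{-\gamma_2}.
\]
As $W\ls\delta^{\gamma_2}$ on $I$, this completes the proof of the estimate in Theorem \ref{thm:weight}.

\subsection{Optimality}\label{sec:opt}
In this subsection constants may depend on $J$. Let $\gamma\ge0$, let $\delta\to0$, and write $\xi=(\xi_1,\xi')$.

Suppose that $\cS(m)<\infty$ and $|m|\gs|\rho-\rho_1|^\gamma$ near $\rho_1$. On the box
\[
Q=\{\delta\le\xi_1-\rho_1\le2\delta,\ |\xi'|_\infty\le\delta^{1/2}\}
\]
we have $|\xi|-\rho_1\sim\delta$ and $\omega(|\xi|)=\omega(\rho_1)+O(\delta^2)$. So \eqref{knapp} with $T=\delta^{-2}$ gives
\begin{equation}\label{n1}
\gamma\ge\tfrac2q-\tfrac{d+1}2\alpha.
\end{equation}
Next take $\hat f=1/m$ on the shell $\delta\le|\xi|-\rho_1\le2\delta$, and $\hat f=0$ elsewhere. Then $\|f\|_2\ls\delta^{\frac12-\gamma}$. Also $|U(t)m(|D|)f|\gs\delta$ for $|x|\ll1$ and $|t|\ll\delta^{-2}$. Hence
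\begin{equation}\label{n2}
\gamma\ge\tfrac2q-\tfrac12.
\end{equation}

Suppose now that $\cS(m)<\infty$ and $|m|\gs|\rho-\rho_2|^\gamma$ near $\rho_2$. On the box
\[
Q=\{\delta\le\xi_1-\rho_2\le2\delta,\ |\xi'|_\infty\le\delta^{3/2}\}
\]
we have $\omega(|\xi|)=\omega(\rho_2)+\omega'(\rho_2)(\xi_1-\rho_2)+O(\delta^3)$. So \eqref{knapp} with $T=\delta^{-3}$ gives
\begin{equation}\label{n3}
\gamma\ge\tfrac3q-\tfrac{3d-1}2\alpha.
\end{equation}
Thus $\gamma_1$ and $\gamma_2$ are optimal.

Finally, for either parity of $J$, take a cube of side $R\gg1$ on which $|\xi|\sim R$, and take $T=R^{-2J}$. Then \eqref{knapp} gives $\cS(m)\gs R^{s-(2J-2)/q}\inf_Q|m|$. So the growth of $W$ is optimal, and Theorem \ref{thm:weight} is proved.\qed

\subsection{Proof of Theorem \ref{thm:even}}
Suppose that \eqref{Str} holds uniformly in $c$. By Section \ref{sec:hom}, $(q,r)$ is admissible and $s=s(q,r)$. Conditions \eqref{n1}--\eqref{n3} with $\gamma=0$ are exactly \eqref{strong}.

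Conversely, let $(q,r)$ be strongly admissible. If $r<\infty$, then $W\ge1$, and Theorem \ref{thm:weight} gives \eqref{Str}.

Let $r=\infty$. Then $4\le q<\infty$, and $q\ge6$ if $d=1$. Outside $[\frac14,3]$ we have $W\gs1$ for every admissible pair. So Lemma \ref{lem:infty} handles those frequencies. It remains to treat $|\xi|\in[\frac14,3]$.

If $d\ge2$, apply Bernstein's inequality and the estimate for the strongly admissible pair $(q,r_*)$. If $d=1$, then $|\omega'''|\gs1$ on $[\frac14,3]$ by Lemma \ref{lem:symbol}(3). By (A), the kernel is bounded by a multiple of $\min\{1,|t|^{-1/3}\}\le|t|^{-2/q}$, and (C) applies.\qed

\section{Strichartz estimates: General radial symbols}

\subsection{Proof of the estimate}
Recall that $\det\nabla^2\Omega=\omega''(\omega'/\rho)^{d-1}$; see \cite[Lemma 2.3]{HKY}. We may assume that $r>2$.

Split $(0,\infty)$ into $O(N)$ intervals and discard the set where the weight vanishes. It then suffices to treat frequencies in one interval $I$ on which $\omega'\omega''\ne0$ and $|\omega''|$ is monotone. The estimate \eqref{aff} is invariant under the scaling \eqref{scale}. So by Lemma \ref{lem:sum}(1) we may assume that $I\subset[1,2]$. The weight is then comparable to $\Delta^{1/(dq)}$, where $\Delta=|\omega'|^{d-1}|\omega''|$.

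We claim that, after one further reduction, $I$ is a disjoint union of intervals $I_k$, $k\in\mathbb Z$, such that
\begin{equation}\label{piece}
\Delta\sim2^k\ \text{ on }I_k,\qquad\cS(\one_{I_k})\ls2^{-k/(dq)}\ \text{ for every sharp pair with }r<r_*.
\end{equation}
If $d=1$, take $I_k=\{2^k\le|\omega''|<2^{k+1}\}$ and use (A) and (C).

Let $d\ge2$. For sharp pairs with $r<r_*$ we have $\frac1q-\kappa=-\frac\alpha2=-\frac1{dq}$. So both cases of Corollary \ref{cor:shell} give the bound $(\lambda^d\mu)^{-1/(dq)}$. Thus \eqref{piece} holds if $\Delta\sim2^k$ on $I_k$ and each of $|\omega'|$, $|\omega''|$ varies by a bounded factor there. There are two cases.

If $|\omega'|$ and $|\omega''|$ are monotone in the same direction, the intervals $I_k=\{2^k\le\Delta<2^{k+1}\}$ have this property.

Otherwise, let $\rho_0$ be the endpoint of $I$ at which $|\omega'|$ is smallest. As a function of $z=|\rho-\rho_0|$, the quantity $v=|\omega'|$ is nonnegative, increasing and concave. Therefore
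\[
\tfrac12zv(z)\le|\omega(\rho)-\omega(\rho_0)|\le zv(z).
\]
So $v$ varies by a factor of at most $4$ on each set $\{2^l\le|\omega-\omega(\rho_0)|<2^{l+1}\}$. By Lemma \ref{lem:sum}(2) we may replace $I$ by one such set, on which $|\omega'|\sim\lambda$. Then $I_k=\{2^k\le\lambda^{d-1}|\omega''|<2^{k+1}\}$ has the required property. This proves the claim.

Let $f_k$ be the part of $f$ with $|\xi|\in I_k$, and let $v_k=2^{k/(dq)}U(t)f_k$. Choose sharp pairs $(q_\pm,r_\pm)$ with $\frac1{q_\pm}=\frac1q\mp\epsilon$ and $2<r_\pm<r_*$. By \eqref{piece},
\[
\|v_k\|_{L^{q_\pm}_tL^{r_\pm}_x}\ls2^{\pm\epsilon k/d}\|f_k\|_2.
\]
Lemma \ref{lem:sum}(3) now gives \eqref{aff}.

\subsection{Optimality}
Let $m$ be a continuous weight with $\cS(m)<\infty$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\nabla^2\Omega(\xi_0)$, where $\xi_0\ne0$. Apply \eqref{knapp} to the box centered at $\xi_0$ with sides $(T(|\lambda_i|+\epsilon))^{-1/2}$ along the eigenvectors. Letting $T\to\infty$ and then $\epsilon\to0$, we get $|m|\ls\cS(m)|\det\nabla^2\Omega|^{1/(dq)}$ at $\xi_0$.

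Let $r>r_*$, and take $\omega=\omega_2$. The weight vanishes at $\rho_1$ to order $\frac{d-1}{dq}$, which is less than $\frac2q-\frac12$. This violates \eqref{n2}.

Let $r=r_*$, so that $q=\frac{2(d+1)}d>2$. For $L\gg1$, take $\omega=-\log(2-\rho)$ for $\rho\le2-e^{-L}$, and continue it with constant second derivative. Then $N=1$. On $[1,2-e^{-L}]$ we have $0\le\omega\le L$, and the weight is comparable to $(2-\rho)^{-1/2}$. Take $\hat f=(2-|\xi|)^{-1/2}$ on this shell, and $\hat f=0$ elsewhere. Then $\|f\|_2\sim L^{1/2}$, while the weighted solution has modulus $\gs L$ for $|x|\ll1$ and $|t|\ll1/L$. So the constant in \eqref{aff} is $\gs L^{\frac12-\frac1q}$, which is unbounded. Theorem \ref{thm:aff} is proved.\qed

\section{Application: Small data scattering}

We prove Theorem \ref{thm:scat}. Let $Z=C_b(\R;\dot H^s)\cap L^{\nu-1}_tL^\infty_x$. The pair $(\nu-1,\infty)$ is strongly admissible, and $s=s(\nu-1,\infty)\in(0,\frac d2)$. By Theorems \ref{thm:odd} and \ref{thm:even} and Minkowski's inequality,
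\[
\Big\|e^{-it\HJ}\psi_0-i\int_0^te^{-i(t-t')\HJ}F(t')\,dt'\Big\|_Z\ls\|\psi_0\|_{\dot H^s}+\|F\|_{L^1_t\dot H^s},
\]
uniformly in $c$ and $J$. The product estimate $\|gh\|_{\dot H^s}\ls\|g\|_\infty\|h\|_{\dot H^s}+\|h\|_\infty\|g\|_{\dot H^s}$ (see \cite[Chapter 2]{BCD}) and H\"older's inequality give
\[
\|u_1\cdots u_\nu\|_{L^1_t\dot H^s}\ls\prod_{j=1}^\nu\|u_j\|_Z.
\]
Since $\nu$ is odd, $|\psi|^{\nu-1}\psi$ is a product of $\nu$ factors $\psi$ or $\bar\psi$. So for small $\epsilon$ the Duhamel map is a contraction on a ball of $Z$ whose radius depends only on $d$ and $\nu$. Its fixed point satisfies $|\psi|^{\nu-1}\psi\in L^1_t\dot H^s$. Hence $e^{it\HJ}\psi(t)$ converges in $\dot H^s$ as $t\to\pm\infty$.\qed

\end{document}
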